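\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{charter}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[left=2.5cm,top=3cm,bottom=3.5cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}

\title{A Short Proof of Generic Belief Identification\\ in Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analyst sees, for each event in a given family, the distribution of Bayesian
updates among $n$ agents, but cannot match reports across events. Chambers,
Masatlioglu and Mu\~niz-Langle (2026) show that the distribution of priors is
generically identified when the graph induced by the events is nonseparable, and
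generically not identified when it is separable. We give a short, self-contained
proof. In log-odds, each way of assembling a belief from the reports of different
agents is feasible on a linear subspace of belief profiles. In the nonseparable
case a single profile shows that this subspace is proper: all priors are uniform,
except that one agent overweights one state. The proof uses no cycles and no
theorem of graph theory, and it excludes every rival Borel distribution.

\medskip\noindent(JEL: D01, D91)
\end{abstract}

\section{Introduction}

Much of what is known about expectations comes from surveys
\citep{manski2004}. When a survey does not link a respondent's answers, it shows
how much people disagree on each question, but not which answers go together.
Bayes' rule may restore the missing links, because the answers given by one person
must all come from one prior.

\citet{cmm2026}, henceforth CMM, determine when it does. Join two states by an edge
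if some elicited event contains both, and suppose that the resulting graph is
connected. Their main theorem is a dichotomy. If the graph stays connected after
the deletion of any one state, then a generic population of $n$ agents is
identified. Otherwise, a generic population is not.

This paper gives a simpler proof of that theorem. The difficulty lies in the
positive half, where one must rule out beliefs that copy the odds on some edges
from one agent and the odds on other edges from another. The original proof, which
is the only earlier one we know, labels each edge with the agent being copied. It
invokes Whitney's theorem to put two differently labeled edges on a common cycle,
applies a product formula along that cycle, and removes an exceptional set for each
labeled cycle. It then passes from profiles of beliefs to distributions through a
quotient space.

We keep the labels and replace the rest. In log-odds, the profiles at which a given
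labeling can be realized form a linear subspace. A subspace that misses one point
is negligible, so we need only one profile at which the labeling fails, and we may
choose it to be as special as we like. We take a state where two labels meet, let
one of those two agents overweight it, and make everyone else uniform. A belief
realizing the labeling would have to be flat on the remaining states, since they
are still connected. It would then have to both overweight and not overweight the
chosen state. This uses nothing about the graph beyond the hypothesis itself.

The same coordinates reduce the negative half to an exchange between two agents,
and a direct neighborhood argument takes the place of the quotient space. As a
by-product, we prove a formula for the number of rationalizations that CMM state
without proof.

\section{The model}

Let $X$ be a finite set of \emph{states} with $|X|\geq 3$, and let
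$\Delta_{++}(X)$ be the set of full-support beliefs in the simplex $\Delta(X)$. A
\emph{profile} lists one such belief for each of $n$ \emph{agents}, and the map
\[
  \psi(p^1,\ldots,p^n)=\frac1n\sum_{i=1}^n\delta_{p^i}
\]
sends it to its empirical distribution. The image of $\psi$ is the set
$\Delta^n(\Delta_{++}(X))$ of \emph{$n$-agent distributions}. It carries the weak
topology, generated by the maps $\pi\mapsto\int f\,d\pi$ for continuous
$f:\Delta(X)\to\R$.

Fix a family $\Sigma$ of nonempty subsets of $X$, called \emph{events}. Two Borel
distributions on $\Delta_{++}(X)$ are \emph{observationally equivalent} if, for
each $E\in\Sigma$, the update $p(\cdot|E)$ has the same distribution under both. A
finitely supported distribution is \emph{identified by $\Sigma$} if no other
finitely supported distribution is observationally equivalent to it. The graph
$(X,\sim)$ has an edge between distinct states $x$ and $y$ whenever some event
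contains both. We maintain the standing assumption of CMM.

\medskip
\noindent\textbf{Assumption:} The graph $(X,\sim)$ is connected.
\medskip

We work in logarithms. Let $V$ be the vector space of functions $u:X\to\R$, where
two functions that differ by a constant are regarded as equal. The map
$p\mapsto\log p$ is a homeomorphism from $\Delta_{++}(X)$ onto $V$, with inverse
$p(x)=e^{u(x)}/\sum_y e^{u(y)}$. From now on a belief is a point $u\in V$, and a
profile is a point $\bu=(u^1,\ldots,u^n)\in V^n$. The \emph{log-odds} of $x$
against $y$,
\[
  u(x,y)=u(x)-u(y)=\log\frac{p(x)}{p(y)},
\]
are linear in $u$. The update on $E$ determines, and is determined by, the log-odds
between states of $E$.

\begin{example}\label{ex:three}
Let $X=\{1,2,3\}$, and give a belief the coordinates $a=u(1,3)$ and $b=u(2,3)$. The
events $\{1,3\}$ and $\{2,3\}$ reveal the distribution of $a$ and the distribution
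of $b$. They cannot distinguish the population $\{(0,0),(1,2)\}$ from
$\{(0,2),(1,0)\}$. Adding the event $\{1,2\}$ reveals the distribution of $a-b$,
which tells these two apart. Some ambiguity survives, however. In both
\[
  \{(1,0),(0,1),(-1,-1)\}\quad\text{and}\quad\{(-1,0),(0,-1),(1,1)\},
\]
each of $a$, $b$ and $a-b$ is uniform on $\{-1,0,1\}$. Up to scale, this is
Example~3 of CMM.
\end{example}

\section{Identification on $\Delta^n(\Delta_{++}(X))$}

A connected graph is \emph{separable} if deleting some vertex disconnects it, and
\emph{nonseparable} otherwise.\footnote{CMM call a connected graph separable if its
edges can be split between two connected subgraphs, each with an edge, that share
exactly one vertex. The definitions agree. Given such subgraphs, deleting the
shared vertex disconnects the graph. Conversely, if deleting $z$ disconnects it,
take the subgraph induced by $z$ and one component, and the subgraph induced by $z$
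and the other components.} In Example~\ref{ex:three}, the first graph is separable
and the second is not. A set is \emph{generic} if it contains an open and dense
set.

\begin{theorem}[CMM, Theorem 2]\label{thm:main}
Let $n\geq2$.
\begin{enumerate}
\item If $(X,\sim)$ is nonseparable, the distributions identified by $\Sigma$ form
a generic subset of $\Delta^n(\Delta_{++}(X))$.
\item If $(X,\sim)$ is separable, the distributions not identified by $\Sigma$ form
a generic subset of $\Delta^n(\Delta_{++}(X))$.
\end{enumerate}
\end{theorem}

The proof gives somewhat more than the statement, in two respects.
\begin{itemize}
\item In part 1 it excludes every Borel rival, and in part 2 it produces a rival
with exactly $n$ agents. The dichotomy therefore holds whether or not the analyst
knows the size of the population.\footnote{CMM define identification against all
finitely supported rivals, as we do. Their proof begins with a reduction to
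$n$-agent rivals, which is stated without argument. We do not need that reduction.}
\item In both parts the exceptional profiles lie in finitely many proper linear
subspaces of $V^n$, so they also have Lebesgue measure zero.
\end{itemize}

We use two lemmas. The first contains the main idea, and the second carries
genericity from profiles to distributions.

A \emph{labeling} $\ell$ assigns an agent to each edge of $(X,\sim)$. A belief
$v\in V$ \emph{realizes} $\ell$ at the profile $\bu$ if
\begin{equation}\label{eq:copy}
  v(x,y)=u^{\ell(e)}(x,y)\qquad\text{for every edge }e=\{x,y\}.
\end{equation}
Let $L_\ell\subseteq V^n$ be the set of profiles at which some belief realizes
$\ell$.

\begin{lemma}\label{lem:test}
If $(X,\sim)$ is nonseparable and $\ell$ is not constant, then $L_\ell$ is a proper
linear subspace of $V^n$.
\end{lemma}

\begin{proof}
The equations \eqref{eq:copy} are linear and homogeneous in $(\bu,v)$, so $L_\ell$
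is a subspace. We exhibit a profile outside it.

Since the graph is connected and $\ell$ is not constant, some two edges $\{z,s\}$
and $\{z,t\}$ with a common endpoint have different labels, say $i$ and $j$
respectively. Let $u^i$ be the indicator function of $z$, and let $u^k=0$ for all
$k\neq i$. Suppose that $v$ realizes $\ell$ at this profile. Then $v(x,y)=0$ on
every edge that avoids $z$. The graph remains connected without $z$, so
$v(s)=v(t)$. But \eqref{eq:copy} also gives $v(z)-v(s)=1$ and $v(z)-v(t)=0$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $U\subseteq V^n$ be open and dense, and suppose that each profile in $U$
consists of $n$ distinct beliefs. Then $\psi(U)$ is open and dense in
$\Delta^n(\Delta_{++}(X))$.
\end{lemma}

\begin{proof}
\emph{Openness.} Given $\bu\in U$, choose disjoint open sets $B_i\ni u^i$ with
$B_1\times\cdots\times B_n\subseteq U$. View $B_i$ as an open subset of
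$\Delta(X)$, and let $f_i$ be the distance to its complement. The $n$-agent
distributions with $\int f_i\,d\pi>0$ for all $i$ form an open neighborhood of
$\psi(\bu)$. Each has an agent in every $B_i$, hence exactly one, and so belongs to
$\psi(U)$.

\emph{Density.} The map $\psi$ is onto, and it is continuous because
$\int f\,d\psi(\bu)=\frac1n\sum_i f(u^i)$. Hence the preimage of a nonempty open
set is nonempty and open, and it meets $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be the set of profiles at which no two agents agree on any odds:
\[
  D=\{\bu\in V^n: u^i(x,y)\neq u^j(x,y)\text{ whenever }i\neq j
  \text{ and }x\neq y\}.
\]
It is the complement of finitely many hyperplanes, so it is open and dense. By
Lemma~\ref{lem:transfer}, it is enough in each case to prove the conclusion for
$\psi(\bu)$, for all $\bu$ in an open and dense subset of $D$.

\medskip
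\noindent\textbf{Separable case.}
Choose a state $z$ and a partition of $X\setminus\{z\}$ into nonempty sets $A$ and
$B$ with no edge between them. Normalizing $u(z)=0$, write each belief as
$(\alpha,\beta)\in\R^A\times\R^B$. No event meets both $A$ and $B$, so each update
is a function of $\alpha$ alone or of $\beta$ alone.

Take $\bu\in D$, with $u^i=(\alpha^i,\beta^i)$, and exchange $\beta^1$ with
$\beta^2$. The distribution of $\alpha$ and the distribution of $\beta$ are
unchanged, so the new population is observationally equivalent to $\psi(\bu)$. It
contains $(\alpha^1,\beta^2)$, which is none of the $u^i$, because the $\alpha^i$
are distinct and $\beta^2\neq\beta^1$. Thus $\psi(\bu)$ is not identified.

\medskip
\noindent\textbf{Nonseparable case.}
There are finitely many labelings, so by Lemma~\ref{lem:test} the set
\begin{equation}\label{eq:U}
  U=D\setminus\bigcup_{\ell\text{ not constant}}L_\ell
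\end{equation}
is open and dense. Take $\bu\in U$, and let $\pi'$ be any Borel distribution that
is observationally equivalent to $\pi=\psi(\bu)$. For each edge $\{x,y\}$, the
log-odds $v(x,y)$ then have the same distribution under $\pi'$ as under $\pi$.

\emph{Step 1: The support.} For $\pi'$-almost every $v$, the log-odds of $v$ on
each edge equal those of some agent. Such a $v$ realizes a labeling at $\bu$. Since
$\bu\in U$, this labeling is constant, say equal to $i$. Then $v$ and $u^i$ have the
same log-odds on all edges, and $v=u^i$ by connectedness. So $\pi'$ is concentrated
on $\{u^1,\ldots,u^n\}$.

\emph{Step 2: The masses.} Fix an edge $\{x,y\}$. Since $\bu\in D$, the numbers
$u^1(x,y),\ldots,u^n(x,y)$ are distinct. Under either distribution, the mass of
$u^i$ is therefore the probability that $v(x,y)=u^i(x,y)$. These probabilities
agree, so $\pi'=\pi$.
\end{proof}

\section{The degree of non-identification}

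The proof of Theorem~\ref{thm:main} is now complete. In a remark following their
theorem, CMM also announce the generic number of rationalizations. We derive it
here by applying the nonseparable case to one piece of the graph at a time.

A \emph{block} is a maximal nonseparable subgraph, where a single edge counts as
nonseparable. We use two standard facts \citep[Section~5.2]{bondy2008}. Two blocks
share at most one vertex. The blocks of a connected graph can be ordered so that
each block after the first meets the union of its predecessors in exactly one
vertex.

\begin{theorem}\label{thm:count}
Suppose that $(X,\sim)$ has $m$ blocks. For a generic
$\pi\in\Delta^n(\Delta_{++}(X))$, exactly $(n!)^{m-1}$ members of
$\Delta^n(\Delta_{++}(X))$, counting $\pi$ itself, are observationally equivalent
to $\pi$.
\end{theorem}

\begin{proof}
Let $X_1,\ldots,X_m$ be the vertex sets of the blocks, ordered as above, and let
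$V_k$ be the space of functions on $X_k$ modulo constants. Restriction is a linear
bijection from $V$ to $V_1\times\cdots\times V_m$. Indeed, when functions on the
blocks are glued in order, the one shared state fixes each new additive constant.

An event with at least two states spans a complete subgraph, so it lies in a block.
Since two blocks share at most one state, the family
$\Sigma_k=\{E\in\Sigma:E\subseteq X_k\}$ induces on $X_k$ exactly the $k$th block.
The nonseparable case above never uses $|X|\geq3$, so it applies to
$(X_k,\Sigma_k)$ and yields an open and dense set $U_k\subseteq V_k^n$ as in
\eqref{eq:U}. The profiles whose restriction to $X_k$ lies in $U_k$ for every $k$
form an open and dense subset of $V^n$. By Lemma~\ref{lem:transfer}, its image
under $\psi$ is generic.

Let $\pi$ be in this image. A distribution is observationally equivalent to $\pi$
if and only if, for each $k$, its marginal on $V_k$ generates the same data on
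$\Sigma_k$ as that of $\pi$. By the choice of $U_k$, this holds if and only if the
marginals are equal. Each marginal of $\pi$ is uniform on $n$ distinct points. To
count the $n$-agent distributions with these marginals, name the agents by their
points in $V_1$. The points in each of the other $m-1$ spaces can then be assigned
to them in $n!$ ways, and different assignments give different distributions.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} and the formula in Theorem~\ref{thm:count} are due to CMM.
We also owe to them the labeling of edges by agents and the plan of proving
genericity for profiles first. Our exchange in the separable case is their mixing
operation, written in logarithms. What we add is the subspace formulation and the
test profile of Lemma~\ref{lem:test}. Since full-support beliefs are normalized
weights in the model of \citet{luce1959}, the proof applies unchanged to the
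stochastic choice interpretation that CMM propose.

In log-odds, the problem is one of recovering a discrete measure from linear
images, a subject that goes back to \citet{renyi1952} and \citet{heppes1956}.
\citet{tanguy2023} fix the measure and draw the linear maps at random. They
determine the support first and the masses second, as we do in Steps 1 and 2.
\citet{dossal2016}, \citet{holler2021} and \citet{balan2022} fix suitable
directions and recover almost every configuration of points. Here the maps are
dictated by $\Sigma$ and need not be in general position, which is why the answer
depends on the graph.

Our tools are familiar ones. Indexing linear systems by the possible matchings, and
establishing a generic property from a single witness, are both standard in that
literature; see \citet[Section~2]{lester2026}. Lemma~\ref{lem:test} can also be
read as a form of the fact that a nonseparable graph has a connected cycle matroid
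\citep{whitney1935}, although its proof does not call on that result.

\end{document}
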